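\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}

\title{Dominating Sets in Bergman Spaces on Arbitrary Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the dominating sets for a natural scale of Bergman spaces on every bounded pseudoconvex domain in $\C^n$, with no hypothesis on the boundary. A set is dominating exactly when it passes a test on reproducing kernels, and exactly when it is relatively dense, for a K\"ahler--Einstein metric, in a canonical ``thick part'' of the domain. The constants do not depend on the domain. The theorem covers sufficiently weighted Hilbert spaces in all dimensions, the classical space $A^1$ in dimensions up to four, and $A^p$, $1\le p<2$, on all bounded planar domains. It fails for $A^2$ on a planar domain. We also obtain a bounded projection of $L^1$ onto $A^1$, a Carleson embedding theorem, and a sampling theorem.
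\end{abstract}

\maketitle

\section{Introduction}

A measurable set $E\subset\Omega$ is \emph{dominating} for a space of holomorphic functions on $\Omega$ with an integral norm if integrating over $E$ alone gives an equivalent norm. The basic examples of such spaces are
\[ A^p_\alpha(\Omega)=\Big\{f\in\operatorname{Hol}(\Omega):\int_\Omega|f|^p\delta^\alpha\,dA<\infty\Big\}, \]
where $\delta$ is the distance to the boundary and $dA$ is Lebesgue measure. Luecking \cite{L81,L84} showed that on the disc and on homogeneous domains the dominating sets are those which fill a fixed proportion of every invariant ball of some fixed radius. See \cite{HKKO,CP} for later work in that setting and \cite{FHR} for a survey.

Green and Wagner \cite{GW} removed the homogeneity. On a smoothly bounded strongly pseudoconvex domain they proved that domination, relative density in Kobayashi balls, and a lower bound on the normalized reproducing kernels are equivalent. They also pointed out that on a general domain it is unclear which invariant metric should define density.

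Their proof uses the polydisc shape of Kobayashi balls and the asymptotics of the Bergman kernel. Neither is available in general. Already for finite type, the kernel may grow with logarithmic factors \cite{Her} and the $\dbar$ equation may have no bounded solutions for bounded data \cite{Du}. On smooth pseudoconvex domains the Bergman projection may be unbounded on $L^p$ \cite{BS}. Extensions of the theory of Toeplitz operators and Carleson measures have therefore assumed uniform local coordinates, as in Zimmer's bounded intrinsic geometry \cite{Zim,BIG}.

The purpose of this paper is to do without any such assumption. The metric we use is the K\"ahler--Einstein metric, and the only information we need about its curvature is the Ricci lower bound. Its balls may have arbitrarily small volume and complicated topology. There may also be arbitrarily large balls in which no holomorphic function can concentrate, so plain relative density is no longer necessary. For instance, $\{1/2<|z|<1\}$ is dominating for $A^1$ of the punctured disc, although it misses the whole cusp. The correct condition asks for density only where concentration is possible.

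Unless otherwise stated, constants depend only on the dimension and on the exponents and radii involved. They never depend on $\Omega$ or $\alpha$.

\subsection{Main Result}

Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain and let $\alpha\ge0$. If $\alpha=0$, put $\psi=0$. If $\alpha>0$, let $\psi$ be a smooth plurisubharmonic function with $|\psi+\alpha\log\delta|\le1$. It exists by Oka's lemma and Richberg's theorem \cite{Ric}. There is a smooth function $\Phi$, bounded below, such that
\begin{equation}\label{eq:KE}
\omega=i\partial\dbar\Phi\ \text{ is a complete K\"ahler metric},\qquad dV:=\frac{\omega^n}{n!}=e^{\Phi-\psi}\,dA .
\end{equation}
For $\alpha=0$ this is the K\"ahler--Einstein metric of Cheng, Mok and Yau \cite{CY80,MY}. For $\alpha>0$ see Section \ref{subsec:metric}. We write $d$ for its distance, $B(z,r)$ for its balls, and $V(z,r)=V(B(z,r))$.

For $m>0$ and $0<p<\infty$, set
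\[ |f|_m=|f|e^{-m\Phi/2},\qquad \|f\|_{p,E}=\Big(\int_E|f|_m^p\,dV\Big)^{1/p},\qquad \|f\|_p=\|f\|_{p,\Omega}. \]
Let $L^p_m$ be the corresponding Lebesgue space and $\A^p_m$ its holomorphic subspace. By \eqref{eq:KE},
\begin{equation}\label{eq:classical} \A^p_{2/p}=A^p_\alpha(\Omega), \end{equation}
with equivalent norms. If $\Omega$ is smoothly bounded and strongly pseudoconvex and $\alpha=0$, then $e^\Phi\approx\delta^{-n-1}$ \cite{CY80}, and the $\A^p_m$ are the power-weighted spaces of \cite{GW}.

Let $m\ge1$. Then $\A^2_m$ contains the constants. Let $K$ be its reproducing kernel, and define
\[ k(z,w)=|K(z,w)|e^{-m(\Phi(z)+\Phi(w))/2},\qquad \tau(z)=k(z,z)V(z,1). \]
We will see that $\tau$ is bounded. It measures how much of its mass a function can place near $z$, and we call $\Theta_\eta=\{\tau\ge\eta\}$ the \emph{thick part} of $\Omega$. The kernel test uses
\[ \tilde T^p_E(z)=\frac{\|K(\cdot,z)\|_{p,E}}{\|K(\cdot,z)\|_p}, \]
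whose square for $p=2$ is the Berezin transform of $1_E$. Finally, put
\[ m_0=\frac{2n+7}{8},\qquad\text{except that } m_0=1 \text{ if } n=1 \text{ and } \alpha=0 . \]

\begin{theorem}\label{thm:main}
Let $\Omega\subset\C^n$ be any bounded pseudoconvex domain, $\alpha\ge0$ and $m>m_0$. There is $\eta_0>0$, depending only on $n$ and $m$, such that for each $0<\eta\le\eta_0$ and each measurable $E\subset\Omega$ the following are equivalent.
\begin{itemize}
\item[(i)] For every $1\le p<\infty$ there is $C$ such that $\|f\|_p\le C\|f\|_{p,E}$ for all $f\in\A^p_m$.
\item[(ii)] $E$ is relatively dense in the thick part: for some $r>0$,
\[ \inf_{z\in\Theta_\eta}\frac{V(E\cap B(z,r))}{V(z,r)}>0 . \]
\item[(iii)] For some $1\le p<\infty$, $\ \inf_{z\in\Omega}\tilde T_E^p(z)>0$.
\end{itemize}
The constants in each condition control those in the others, independently of $\Omega$ and $\alpha$.
\end{theorem}

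On a strongly pseudoconvex domain with $\alpha=0$, the function $\tau$ is bounded below and $d$ is comparable to the Kobayashi distance. So for small $\eta$, (ii) is the condition of \cite{GW}.

Domination for a single $p$ implies (iii). Taking $m=2/p$ in \eqref{eq:classical} therefore settles the problem for the following classical spaces.

\begin{cor}\label{cor:classical}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain. Suppose that either
\begin{itemize}
\item[(a)] $n\le4$, $\alpha\ge0$ and $1\le p<16/(2n+7)$; or
\item[(b)] $n=1$, $\alpha=0$ and $1\le p<2$.
\end{itemize}
Then $E$ is dominating for $A^p_\alpha(\Omega)$ if and only if \textup{(ii)}, or equivalently \textup{(iii)}, holds with $m=2/p$.
\end{cor}

In particular this covers $A^1(\Omega)$ for all domains of finite or infinite type in $\C^2$, $\C^3$ and $\C^4$, for worm domains, and for domains with no boundary regularity at all. The case $p=2$ gives a reproducing kernel thesis in every dimension. Let $P$ be the orthogonal projection of $L^2_m$ onto $\A^2_m$.

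\begin{cor}\label{cor:toeplitz}
Let $m>m_0$ and let $\sigma\ge0$ be bounded and measurable. The Toeplitz operator $f\mapsto P(\sigma f)$ is invertible on $\A^2_m$ if and only if its Berezin transform is bounded below on $\Omega$.
\end{cor}

Sufficiency of the full density condition needs no restriction on the exponents or the dimension. Put
\[ D(E,r,\gamma)=\{z\in\Omega:V(E\cap B(z,r))\ge\gamma V(z,r)\}. \]

\begin{theorem}\label{thm:all}
Let $0<p<\infty$ and $m>0$. A measurable set $E$ is dominating for $\A^p_m$ if and only if $D(E,r,\gamma)$ is dominating for some $r,\gamma>0$. In particular, if $D(E,r,\gamma)=\Omega$, then $E$ is dominating for every $A^p_\alpha(\Omega)$, $0<p<\infty$.
\end{theorem}

Theorem \ref{thm:main}, on the other hand, does not extend to the unweighted Hilbert space. The upper limit in Corollary \ref{cor:classical}(b) is sharp.

\begin{theorem}\label{thm:example}
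There are a bounded domain $\Omega\subset\C$ and a set $E\subset\Omega$ such that the Berezin transform of $1_E$ on the unweighted space $A^2(\Omega)$ is bounded below, but $E$ is not dominating for $A^2(\Omega)$.
\end{theorem}

For $n\ge2$ we do not know the best value of $m_0$. It is at least $2n/(n+1)$, because $\A^1_m$ of the ball (with $\alpha=0$) is trivial for $m\le2n/(n+1)$. Corollary \ref{cor:classical} remains open for $n\ge5$. Also, our constant in (i) has the form $\exp(C\gamma^{-\kappa})$ in terms of the density $\gamma$, whereas it is polynomial in $\gamma^{-1}$ in \cite{HKKO,GW}.

\subsection{Carleson and Reverse Carleson Measures}

The kernel estimate behind Theorem \ref{thm:main} has other consequences. On strongly pseudoconvex domains, Carleson measures are characterized by a kernel test \cite{AS}. For $p=1$ this persists on all pseudoconvex domains.

\begin{theorem}\label{thm:carleson}
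Let $m>m_0$. Then $P$ is a bounded projection of $L^p_m$ onto $\A^p_m$ for $1\le p<\infty$. A positive Borel measure $\mu$ satisfies $\int|f|_m\,d\mu\le C\|f\|_1$ for all $f\in\A^1_m$ if and only if it does so for the functions $K(\cdot,z)$, $z\in\Omega$, with a uniform constant.
\end{theorem}

Thus for $n\le4$ the space $A^1(\Omega)$ is complemented in $L^1(\Omega)$ for every bounded pseudoconvex domain. For Riemann surfaces the existence of this projection goes back to Bers \cite{Bers}. Finally, Luecking's method \cite{L85} turns Theorems \ref{thm:main} and \ref{thm:all} into sampling inequalities.

\begin{theorem}\label{thm:sampling}
Let $1\le p<\infty$ and $m>0$. There is $c>0$ with the following property. Suppose that $G=\bigcup_jB(a_j,s)$ satisfies $\|f\|_p\le A\|f\|_{p,G}$ on $\A^p_m$, where $A\ge1$ and $s\le c/A$. Then
\[ \|f\|_p^p\le(2A)^p\sum_j|f(a_j)|_m^p\,V(a_j,s),\qquad f\in\A^p_m . \]
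\end{theorem}

\subsection{Orientation}

Section \ref{sec:local} proves a three-ball inequality with an arbitrary inner set of positive measure. It comes from the weak Harnack inequality for $-\log|f|_m$, and so it needs no coordinates.

Section \ref{sec:pseudo} proves Theorem \ref{thm:main}. The central estimate is an $L^1$ bound for $k$. Exponential decay of Bergman kernels by weighted $L^2$ methods is well known; see \cite{Chr,Del,BC,MM}. The point here is that the Einstein equation ties the rate of decay to the rate of volume growth. The decay wins when $m>m_0$, and the possibly tiny volumes $V(z,1)$ cancel from the estimate. The $L^1$ bound then shows that the thick part is always dominating.

Section \ref{sec:example} contains the counterexample, and Section \ref{sec:carleson} treats measures.

\section{Local Estimate for Holomorphic Functions}\label{sec:local}

Let $g$ be the Riemannian metric of $\omega$, and let $\nabla$ and $\Delta$ be its gradient and Laplacian. By \eqref{eq:KE}, the Ricci form is $-\omega+i\partial\dbar\psi$. Hence
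\begin{equation}\label{eq:ric} \Ric\ge-g,\qquad\Delta\Phi=2n . \end{equation}
For holomorphic $f\not\equiv0$ it follows that, in the sense of distributions,
\begin{equation}\label{eq:sub} \Delta\log|f|_m\ge-mn,\qquad\Delta|f|_m\ge-mn|f|_m . \end{equation}

\subsection{Consequences of the Ricci bound}

We use three standard facts about complete Riemannian manifolds of real dimension $2n$ with $\Ric\ge-g$; see \cite{Li,SC}. None of them requires a lower bound on volume.

The first is the Bishop--Gromov inequality. With $h=\sqrt{2n-1}$,
\begin{equation}\label{eq:BG} V(z,2r)\le C_rV(z,r)\quad(r>0),\qquad V(z,R)\le Ce^{hR}V(z,1)\quad(R\ge1). \end{equation}
Consequently, balls of fixed radii whose centers are a bounded distance apart have comparable volumes. Also, if $\{z_j\}$ is $r$-separated, then the balls $B(z_j,3r)$ have bounded overlap.

The second is the mean value inequality. If $u\ge0$ is locally Lipschitz and $\Delta u\ge-\lambda u$ on $B(z,r)$, then for every $p>0$
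\begin{equation}\label{eq:mean} u(z)^p\le\frac{C}{V(z,r)}\int_{B(z,r)}u^p\,dV,\qquad C=C(n,\lambda,p,r). \end{equation}
By \eqref{eq:sub} this applies to $u=|f|_m$.

The third is the weak Harnack inequality. There are $q,C>0$, depending only on $n,\lambda,r$, such that every locally Lipschitz $v\ge0$ with $\Delta v\le\lambda v$ on $B(z,2r)$ satisfies
\begin{equation}\label{eq:harnack} \Big(\frac1{V(z,r)}\int_{B(z,r)}v^q\,dV\Big)^{1/q}\le C\inf_{B(z,r)}v . \end{equation}

\subsection{Propagation of smallness}

\begin{proposition}\label{prop:local}
Let $p,m,r>0$. There are $C,\kappa>0$ and $0<c\le1/2$ such that the following holds for $0<\gamma\le1$, with $\theta=c\gamma^\kappa$. If $z\in D(E,r,\gamma)$ and $f$ is holomorphic on $\Omega$, then
\[ \|f\|_{p,B(z,r)}^p\le C\big(\gamma^{-1}\|f\|^p_{p,E\cap B(z,r)}\big)^\theta\big(\|f\|^p_{p,B(z,3r)}\big)^{1-\theta}. \]
\end{proposition}

\begin{proof}
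Assume $f\not\equiv0$. Write $u=|f|_m$, $B=B(z,r)$ and $M=\sup_{B(z,2r)}u$. Let $F$ be the part of $E\cap B$ on which $u^p$ is at most twice its average over $E\cap B$. Then
\begin{equation}\label{eq:F} V(F)\ge\frac\gamma2V(B),\qquad\sup_Fu^p\le\frac2{\gamma V(B)}\int_{E\cap B}u^p\,dV . \end{equation}
For $N>0$, the function $v=1+\min\{\log(M/u),N\}$ is locally Lipschitz. On $B(z,2r)$ it satisfies $v\ge1$ and, by \eqref{eq:sub}, $\Delta v\le mn\le mnv$. So \eqref{eq:harnack} gives $(\gamma/2)^{1/q}\inf_Fv\le C\inf_Bv$. Take $\kappa=1/q$ and let $N\to\infty$. For a suitable $c$ we obtain
\[ \theta\log\frac M{\sup_Fu}\le1+\log\frac M{\sup_Bu},\qquad\text{that is,}\qquad\sup_Bu\le e\,\big(\sup_Fu\big)^\theta M^{1-\theta}. \]
By \eqref{eq:mean} and \eqref{eq:BG}, $M^p\le CV(B)^{-1}\int_{B(z,3r)}u^p\,dV$. Combine this with \eqref{eq:F} and multiply by $V(B)$.
\end{proof}

\subsection{Construction of the metric}\label{subsec:metric}

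We now justify \eqref{eq:KE}. For $\alpha=0$, existence and completeness are the theorem of Mok and Yau \cite{MY}. Yau's Schwarz lemma \cite{Yau}, applied to the inclusion of $\Omega$ in a ball, bounds $\omega$ below by a multiple of the Euclidean metric. So $\Phi$ is bounded below.

For $\alpha>0$ we adapt their argument. In this subsection only, constants may depend on $\Omega$ and $\psi$. Exhaust $\Omega$ by smoothly bounded strongly pseudoconvex domains $\Omega_j\Subset\Omega_{j+1}$. Since $\psi$ is smooth on $\overline\Omega_j$, the existence theorem of Cheng and Yau \cite[\S4]{CY80} gives a solution $\Phi_j$ of \eqref{eq:KE} on $\Omega_j$ which tends to $+\infty$ at $\partial\Omega_j$. Each metric $\omega_j=i\partial\dbar\Phi_j$ satisfies \eqref{eq:ric}.

By the Schwarz lemma, $\omega_j\ge c\,i\partial\dbar|z|^2$ uniformly in $j$, and hence $\Phi_j\ge\psi-C$. At a maximum point of $\Phi_{j+1}-\Phi_j$ on $\Omega_j$ we have $\omega_{j+1}\le\omega_j$, so the equation gives $\Phi_{j+1}\le\Phi_j$ throughout $\Omega_j$. Thus the $\Phi_j$ are locally uniformly bounded. The equation and the lower bound for $\omega_j$ then bound $\omega_j$ locally from above. By the Evans--Krylov estimate \cite{Wang} and Schauder theory, $\Phi_j$ converges in $C^\infty_{\mathrm{loc}}$ to a strictly plurisubharmonic solution $\Phi\ge\psi-C$ of the equation in \eqref{eq:KE}.

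To prove completeness, choose $C_0$ so that $\Phi_j+C_0\ge n+1$ for all $j$. The function $\Phi_j(z)+C_0-nt^2$ is harmonic on $\Omega_j\times\R$ and positive for $|t|<1$. The gradient estimate for positive harmonic functions \cite{CY75} gives $|\nabla\log(\Phi_j+C_0)|\le C$ in the metric $\omega_j$. In the limit, $\log(\Phi+C_0)$ is Lipschitz for $\omega$. It is an exhaustion of $\Omega$ because $\psi$ is one. Therefore $\omega$ is complete.

\section{Application to Pseudoconvex Domains}\label{sec:pseudo}

All the global information we need is in the next lemma, whose proof is postponed to Section \ref{subsec:kernel}.

\begin{lemma}\label{lemma:kernel}
Let $m>m_0$. There are $\beta,C>0$ such that
\begin{equation}\label{eq:L1} \int_\Omega k(z,w)e^{\beta d(z,w)}\,dV(w)\le C,\qquad z\in\Omega . \end{equation}
For $1\le p<\infty$, the operator $P$ is bounded on $L^p_m$, and $Pf=f$ for all $f\in\A^p_m$.
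\end{lemma}

We record two consequences. Apply \eqref{eq:mean} to $k(\cdot,w)$ at the point $z$, and use \eqref{eq:L1} and the symmetry of $k$. This gives
\begin{equation}\label{eq:sup} k(z,w)\le\frac C{V(z,1)},\qquad z,w\in\Omega . \end{equation}
In particular $\tau\le C$, and $K(\cdot,z)\in\A^p_m$ for all $p\ge1$.

Next, let $f\in\A^p_m$ and let $0\le\chi_j\le1$ be compactly supported functions tending to $1$. The holomorphic functions $P(\chi_jf)$ converge to $f$ in $L^p_m$, and hence pointwise. So
\begin{equation}\label{eq:repro} |f(z)|_m\le\int_\Omega k(z,w)|f(w)|_m\,dV(w),\qquad z\in\Omega . \end{equation}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $D=D(E,r,\gamma)$ and let $\{z_j\}$ be a maximal $r$-separated subset of $D$. The balls $B(z_j,r)$ cover $D$, and their triples have bounded overlap. Summing Proposition \ref{prop:local} over $j$ and using H\"older's inequality gives
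\[ \|f\|_{p,D}^p\le C\big(\gamma^{-1}\|f\|^p_{p,E}\big)^\theta\big(\|f\|_p^p\big)^{1-\theta}. \]
If $\|f\|_p^p\le A\|f\|_{p,D}^p$ on $\A^p_m$, it follows that
\begin{equation}\label{eq:quant} \|f\|_p^p\le(CA)^{1/\theta}\gamma^{-1}\|f\|_{p,E}^p . \end{equation}

Conversely, let $E$ be dominating and put $D=D(E,1,\gamma)$. Let $\{z_j\}$ be a maximal $1$-separated subset of $\Omega\setminus D$. By \eqref{eq:mean},
\[ \|f\|^p_{p,E\setminus D}\le\sum_j\gamma V(z_j,1)\sup_{B(z_j,1)}|f|_m^p\le C\gamma\|f\|_p^p . \]
For small $\gamma$ this term can be absorbed, so $E\cap D$ is dominating, and hence so is $D$. The last assertion of the theorem follows from \eqref{eq:classical}.
\end{proof}

\begin{proposition}\label{prop:thick}
Let $m>m_0$. There is $\eta_0>0$ such that $\|f\|_p\le2\|f\|_{p,\Theta_{\eta_0}}$ for all $1\le p<\infty$ and $f\in\A^p_m$.
\end{proposition}

\begin{proof}
For $z\notin\Theta_\eta$, split the integral in \eqref{eq:repro} at $d(z,w)=R$. By \eqref{eq:L1} and Schur's test, the part $d(z,w)\ge R$ defines an operator of norm at most $Ce^{-\beta R}$ on every $L^p(dV)$. Fix $R$ so that this is at most $1/4$.

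If $d(z,w)<R$ and $z\notin\Theta_\eta$, then
\[ k(z,w)\le\big(k(z,z)k(w,w)\big)^{1/2}\le\frac{C\sqrt\eta}{\big(V(z,1)V(w,1)\big)^{1/2}} . \]
By \eqref{eq:BG} the denominator is comparable to both $V(z,R)$ and $V(w,R)$, with constants depending on $R$. Schur's test now bounds this part by $C_R\sqrt\eta$, which is at most $1/4$ for a suitable $\eta=\eta_0$. Therefore $\|f\|_{p,\Omega\setminus\Theta_{\eta_0}}\le\frac12\|f\|_p$, and the triangle inequality finishes the proof.
\end{proof}

\subsection{Necessity}

\begin{proposition}\label{prop:nec}
Let $m>m_0$, $1\le p<\infty$ and $\eta>0$. For all $z\in\Theta_\eta$ and $r\ge1$,
\[ \tilde T^p_E(z)^p\le C\eta^{-p}\Big(\frac{V(E\cap B(z,r))}{V(z,1)}+e^{-\beta r}\Big), \]
where $C$ depends only on $n$, $m$ and $p$.
\end{proposition}

\begin{proof}
Write $V_z=V(z,1)$. Applying \eqref{eq:mean} to $k(z,\cdot)$ at the point $z$ gives
\[ \int_\Omega k(z,w)^p\,dV(w)\ge cV_z\,k(z,z)^p\ge c\eta^pV_z^{1-p}. \]
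On $E\cap B(z,r)$ we use \eqref{eq:sup}. Outside $B(z,r)$ we use \eqref{eq:sup} for $p-1$ factors and \eqref{eq:L1} for the remaining one. This gives
\[ \int_Ek(z,w)^p\,dV(w)\le CV_z^{-p}\,V(E\cap B(z,r))+CV_z^{1-p}e^{-\beta r}. \]
The quotient of the two integrals is $\tilde T_E^p(z)^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (i) implies (iii) because $K(\cdot,z)\in\A^p_m$.

Suppose $\tilde T^p_E\ge c_0>0$. In Proposition \ref{prop:nec}, choose $r$ so that $C\eta^{-p}e^{-\beta r}\le c_0^p/2$. Then $V(E\cap B(z,r))\ge cV(z,1)$ for all $z\in\Theta_\eta$, and (ii) follows from \eqref{eq:BG}.

If (ii) holds, then $\Theta_{\eta_0}\subset\Theta_\eta\subset D(E,r,\gamma)$ for some $r,\gamma>0$. Proposition \ref{prop:thick} and \eqref{eq:quant}, with $A=2^p$, give (i). No constant in these arguments depends on $\Omega$ or $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toeplitz}]
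A positive invertible operator has Berezin transform bounded below. Conversely, let $0\le\sigma\le1$ have Berezin transform at least $c>0$, and put $E=\{\sigma\ge c/2\}$. Since $\sigma\le c/2+1_E$, we have $(\tilde T^2_E)^2\ge c/2$. Theorem \ref{thm:main} then gives
\[ \langle P(\sigma f),f\rangle\ge\tfrac c2\|f\|_{2,E}^2\ge c'\|f\|_2^2 . \qedhere \]
\end{proof}

\subsection{Bergman kernel}\label{subsec:kernel}

It remains to prove Lemma \ref{lemma:kernel}. We begin with an estimate of Agmon type. The admissible rate matters, so we give the proof. Here $\|\cdot\|$ denotes the norm of $L^2_m$, and also the corresponding norm on forms.

\begin{lemma}\label{lemma:agmon}
Let $m>1$ and $0<a<\sqrt{2(m-1)}$. Let $b$ be a bounded real Lipschitz function with $|\nabla b|\le a$. Then for $u\in L^2_m$,
\[ \|e^bPu\|\le C\|e^bu\|,\qquad\|e^b(u-Pu)\|\le C\|e^b\dbar u\|, \]
the second inequality holding when $\dbar u$ is square integrable. The constant depends only on $m$ and $a$.
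\end{lemma}

\begin{proof}
Identify $u$ with the $(n,0)$-form $u\,dz_1\wedge\dots\wedge dz_n$, with values in the trivial line bundle with metric $e^{-(m-1)\Phi-\psi}$. By \eqref{eq:KE} this preserves norms up to a fixed factor, and the curvature of the bundle is at least $(m-1)\omega$.

Let $\mathcal H$ be the space of $(n,1)$-forms in the domains of both $\dbar$ and $\dbar^*$, and write $\mathcal D\xi=(\dbar\xi,\dbar^*\xi)$. Since $\omega$ is complete, the Bochner--Kodaira--Nakano inequality \cite[Ch.~VII--VIII]{Dem} gives
\begin{equation}\label{eq:BKN} \|\mathcal D\xi\|^2\ge(m-1)\|\xi\|^2,\qquad\xi\in\mathcal H . \end{equation}
Hence there is $w\in\mathcal H$ with
\begin{equation}\label{eq:weak} \langle\mathcal Dw,\mathcal D\xi\rangle=\langle u,\dbar^*\xi\rangle,\qquad\xi\in\mathcal H . \end{equation}
Forms orthogonal to $\ker\dbar$ are annihilated by $\dbar^*$. Testing \eqref{eq:weak} with the component of $w$ orthogonal to $\ker\dbar$ therefore shows that $\dbar w=0$. Then $u-\dbar^*w$ is orthogonal to the range of $\dbar^*$, and so $\dbar^*w=u-Pu$.

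We have $\mathcal D(e^b\xi)=e^b(\mathcal D\xi+S\xi)$, where $S\xi=(\dbar b\wedge\xi,-(\dbar b\wedge)^*\xi)$. Pointwise,
\[ |S\xi|^2=|\dbar b|^2|\xi|^2=\tfrac12|\nabla b|^2|\xi|^2 . \]
Put $W=e^bw$ and $s=a/\sqrt{2(m-1)}<1$. By \eqref{eq:BKN}, $\|SW\|\le s\|\mathcal DW\|$.

Take $\xi=e^{2b}w$ in \eqref{eq:weak}. The left side becomes $\langle\mathcal DW-SW,\mathcal DW+SW\rangle$, whose real part is at least $(1-s^2)\|\mathcal DW\|^2$. The right side is at most $2\|e^bu\|\|\mathcal DW\|$ in modulus. If $\dbar u$ is square integrable, it also equals $\langle e^b\dbar u,W\rangle$, which is at most $(m-1)^{-1/2}\|e^b\dbar u\|\|\mathcal DW\|$. Finally,
\[ \|e^b(u-Pu)\|\le\|\mathcal DW-SW\|\le2\|\mathcal DW\| , \]
and both inequalities follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:kernel} for $m>(2n+7)/8$]
The hypothesis says exactly that $\sqrt{2(m-1)}>h/2$. So we may choose $a,\beta>0$ with
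\[ h/2<a-\beta<a<\sqrt{2(m-1)} . \]
Fix $z\in\Omega$ and write $\rho=d(z,\cdot)$.

By \eqref{eq:mean}, the functional $f\mapsto f(z)e^{-m\Phi(z)/2}$ has norm at most $CV(z,1)^{-1/2}$ on the holomorphic functions in $L^2_m(B(z,1))$. Let $u$ be its Riesz representative, extended by zero. Then $Pu=K(\cdot,z)e^{-m\Phi(z)/2}$. Apply Lemma \ref{lemma:agmon} with $b=a\min\{\rho,R\}$ and let $R\to\infty$ to get
\[ \int_\Omega k(z,\cdot)^2e^{2a\rho}\,dV\le\frac C{V(z,1)} . \]
Since $2(a-\beta)>h$, summing \eqref{eq:BG} over shells gives
\begin{equation}\label{eq:volume} \int_\Omega e^{-2(a-\beta)\rho}\,dV\le CV(z,1). \end{equation}
The Cauchy--Schwarz inequality now yields \eqref{eq:L1}, the two factors $V(z,1)$ cancelling. By Schur's test, $P$ is bounded on $L^p_m$.

Let $f\in\A^p_m$. We claim that $e^{-a\rho}f\in L^2_m$. If $p\ge2$, this follows from $|f|_m^2\le1+|f|_m^p$ and \eqref{eq:volume}. If $1\le p<2$, then \eqref{eq:BG} gives $V(w,1)\ge ce^{-h\rho(w)}V(z,1)$. So \eqref{eq:mean} gives $|f|_m\le C_{f,z}e^{h\rho/p}$. As $(2-p)/p\le1$, we obtain $|f|_m^2\le C_{f,z}'e^{h\rho}|f|_m^p$, and the claim follows from $2a>h$.

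Let $\chi_R=\min\{1,(R+1-\rho)_+\}$. This function has compact support, by completeness. Apply the second inequality of Lemma \ref{lemma:agmon} to $\chi_Rf$, with $b=-a\min\{\rho,R+1\}$. For $R\ge1$ it gives
\[ \|f-P(\chi_Rf)\|_{2,B(z,1)}\le C\|e^{-a\rho}f\|_{2,\{\rho\ge R\}}\longrightarrow0\qquad(R\to\infty). \]
Since $P(\chi_Rf)\to Pf$ in $L^p_m$ and $z$ is arbitrary, $Pf=f$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:kernel} for $n=1$, $\alpha=0$, $m>1$]
Here $\omega$ is the hyperbolic metric, and we use Poincar\'e series as in \cite{Bers}. On the disc,
\[ K_\D(\zeta,\xi)=c_m(1-\zeta\bar\xi)^{-2m},\qquad k_\D(\zeta,\xi)=c_m'\cosh^{-2m}\big(d(\zeta,\xi)/2\big). \]
Hence \eqref{eq:L1} holds on $\D$ for $0<\beta<m-1$.

Let $\pi:\D\to\Omega$ be a universal covering and fix a branch of $(\pi')^m$. The lift $\tilde f=(f\circ\pi)(\pi')^m$ satisfies $|\tilde f|_m=|f|_m\circ\pi$. Define
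\[ K'(\pi(\zeta),w)=\sum_{\pi(\xi)=w}\frac{K_\D(\zeta,\xi)}{\pi'(\zeta)^m\,\overline{\pi'(\xi)^m}} . \]
The series converges locally uniformly, by the mean value inequality on small disjoint discs about the points $\xi$. Each term is unchanged when a deck transformation is applied to both $\zeta$ and $\xi$. Indeed, $K_\D$ is M\"obius covariant, and the unimodular constants coming from the branches cancel. So $K'$ is well defined, Hermitian, and holomorphic in its first variable.

Since $\pi$ does not increase distances, unfolding the integral shows that $K'$ satisfies \eqref{eq:L1}. The integral operator $P'$ with kernel $K'$ is therefore bounded on each $L^p_m$. It is self-adjoint on $L^2_m$, with range in $\A^2_m$.

If $f\in\A^p_m$, then by Schur's test the unfolded integral of $\tilde f$ against $K_\D(\zeta,\cdot)$ converges absolutely for almost every $\zeta$. Moving $\zeta$ to the origin and integrating over circles shows that it equals $\tilde f(\zeta)$. Thus $P'f=f$. It follows that $P'=P$ and $K'=K$.
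\end{proof}

\section{The Unweighted Hilbert Space}\label{sec:example}

We prove Theorem \ref{thm:example}. In this section $\|\cdot\|$ is the unweighted $L^2$ norm, $\|\cdot\|_E$ is the same norm taken over $E$, $K$ is the Bergman kernel, and all constants are absolute. We regard $f$ as the form $f\,dz$, so that norms do not depend on the coordinate.

Choose discs $D(x_j,S_j)$ with disjoint closures contained in $\D$ and with $x_j\to1$. Choose numbers $L_j$ so large that $\varepsilon^2=\sum_jL_j^{-1}$ is small, and put $\rho_j=e^{-L_j}$. In the coordinate $\zeta=(z-x_j)/(\rho_jS_j)$, the $j$th disc is $\{|\zeta|<1/\rho_j\}$. Remove from it the four closed discs $|\zeta-a|\le\rho_j$, where $a\in\{\pm1,\pm i\}$. Let $\Omega$ be what remains of $\D$, and let
\[ E=\Omega\setminus\bigcup_j\bigcup_{a=\pm1}\{2\rho_j<|\zeta-a|<\tfrac14\}. \]

Consider the disjoint annuli
\[ A_{j,a}=\{\rho_j<|\zeta-a|<\tfrac12\},\qquad A_{j,\infty}=\{2<|\zeta|<1/\rho_j\}. \]
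On them the forms $d\zeta/(\zeta-a)$ and $d\zeta/\zeta$, respectively, all have the same norm $\ell_j=(2\pi(L_j-\log2))^{1/2}$. Normalize these forms and extend them by zero to obtain an orthonormal system $e_{j,a}$, $e_{j,\infty}$ in $L^2(\Omega)$. Define elements of $A^2(\Omega)$ by
\[ F_j=\frac{\sqrt2\,d\zeta}{\ell_j(\zeta^2-1)},\qquad G_j=\frac{\sqrt2\,i\,d\zeta}{\ell_j(\zeta^2+1)},\qquad H_j=\frac{2\zeta\,d\zeta}{\ell_j(\zeta^4-1)} . \]
By partial fractions, these differ in norm by $O(1/\ell_j)$ from the orthonormal vectors
\[ \frac{e_{j,1}-e_{j,-1}}{\sqrt2},\qquad\frac{e_{j,i}-e_{j,-i}}{\sqrt2},\qquad\frac{e_{j,1}+e_{j,-1}-e_{j,i}-e_{j,-i}}2 . \]
In particular $\|F_j\|\to1$ and $\|F_j\|_E\to0$. So $E$ is not dominating.

Since $\sum_j\ell_j^{-2}\le C\varepsilon^2$, the system $\{F_j,G_j,H_j\}$ satisfies Bessel's inequality with constant $1+C\varepsilon$. Hence
\[ \sum_j\big(|F_j(z)|^2+|G_j(z)|^2+|H_j(z)|^2\big)\le(1+C\varepsilon)K(z,z). \]
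The quotient $F_j/H_j$ is bounded near $\zeta=\pm1$, and $F_j/G_j$ is bounded elsewhere. So $|F_j|^2\le C(|G_j|^2+|H_j|^2)$ everywhere. For small $\varepsilon$ there is therefore an absolute constant $s<1$ with
\begin{equation}\label{eq:gap} \sum_j|F_j(z)|^2\le s^2K(z,z),\qquad z\in\Omega . \end{equation}

Now let $f\in A^2(\Omega)$ have norm one, and put $c_{j,a}=\langle f,e_{j,a}\rangle$. Up to the factor $\ell_j$ these numbers are residues, so $c_{j,\infty}=c_{j,1}+c_{j,-1}+c_{j,i}+c_{j,-i}$. The annuli $A_{j,\pm i}$ and $A_{j,\infty}$ lie in $E$. Thus
\[ \sum_j|c_{j,1}+c_{j,-1}|^2\le3\|f\|_E^2 . \]
For $a=\pm1$, every Laurent monomial other than $(\zeta-a)^{-1}$ has a fixed proportion of its norm over $A_{j,a}$ on the two collars which make up $A_{j,a}\cap E$. The monomials are orthogonal on each annulus. Therefore
\[ \Big\|f-\sum_j\sum_{a=\pm1}c_{j,a}e_{j,a}\Big\|\le C\|f\|_E . \]
With $b_j=(c_{j,1}-c_{j,-1})/\sqrt2$, we conclude that $\sum_j|b_j|^2\le1$ and
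\[ \Big\|f-\sum_jb_jF_j\Big\|\le C(\|f\|_E+\varepsilon). \]

Take $f=K(\cdot,z)/K(z,z)^{1/2}$ and evaluate at $z$. By \eqref{eq:gap}, $1\le s+C(\|f\|_E+\varepsilon)$. If $\varepsilon$ is small enough, this bounds $\|f\|_E$ below independently of $z$, and Theorem \ref{thm:example} is proved.

\section{Carleson and Reverse Carleson Measures}\label{sec:carleson}

\begin{proof}[Proof of Theorem \ref{thm:carleson}]
By Lemma \ref{lemma:kernel}, $P$ is bounded on $L^p_m$ and fixes $\A^p_m$. It sends bounded functions of compact support to holomorphic functions, so its range is $\A^p_m$.

Suppose the embedding holds for the kernels. By \eqref{eq:L1}, $\int k(z,w)\,d\mu(z)\le C$ for all $w$. Integrating \eqref{eq:repro} against $\mu$ gives the embedding for every $f\in\A^1_m$. The converse is immediate.
\end{proof}

For Theorem \ref{thm:sampling} we need a gradient estimate. It is standard; compare \cite[Prop.~2.1]{DS}.

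\begin{lemma}\label{lemma:gradient}
If $f$ is holomorphic on $\Omega$, then for almost every $w\in\Omega$,
\[ \big|\nabla|f|_m\big|(w)\le CV(w,1)^{-1/p}\|f\|_{p,B(w,1)} . \]
\end{lemma}

\begin{proof}
Regard $f$ as a section of the trivial bundle with metric $e^{-m\Phi}$, whose curvature is $m\omega$. Let $\nabla f$ denote its covariant derivative and put $u=|\nabla f|_m$, so that $|\nabla|f|_m|\le u$.

Since $f$ is holomorphic and the curvature of the bundle is parallel, commuting derivatives shows that the connection Laplacian of $\nabla f$ equals $\Ric(\nabla f)-m(n+2)\nabla f$. By \eqref{eq:ric} and Kato's inequality, $\Delta u\ge-Cu$.

We also have $\Delta|f|_m^2=2u^2-2mn|f|_m^2$. Testing this against the square of a Lipschitz cutoff gives
\[ \int_{B(w,1/4)}u^2\,dV\le C\int_{B(w,1/2)}|f|_m^2\,dV . \]
Now apply \eqref{eq:mean}, first to $u$ and then to $|f|_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sampling}]
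Take $c\le1/2$. For $w\in B(a_j,s)$, Lemma \ref{lemma:gradient} and \eqref{eq:BG} give
\[ |f(w)|_m\le|f(a_j)|_m+Cs\,V(w,2)^{-1/p}\|f\|_{p,B(w,2)} . \]
Assign each $w\in G$ to one such $j$ and take norms in $L^p(G,dV)$. By Fubini's theorem and \eqref{eq:BG},
\[ A^{-1}\|f\|_p\le\|f\|_{p,G}\le\Big(\sum_j|f(a_j)|_m^pV(a_j,s)\Big)^{1/p}+Cs\|f\|_p . \]
When $Cs\le1/(2A)$, the last term can be absorbed.
\end{proof}

\end{document}
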